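# A short proof that the cubic elliptic gamma values do not depend on the base point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray proved that the smoothed elliptic gamma values of Bergeron, Charollois and García do not depend on the admissible element, provided the smoothing index $N$ is prime to $6$ and to a certain discriminant. We give a short, self-contained proof for all lattice pairs, without the discriminant condition. It uses only the product defining the elliptic gamma function and elementary complex analysis. For arbitrary $N$, the same argument proves independence up to a $96$th root of unity.

## 1. Introduction

### The statement

Write $e(x)=\exp(2\pi i x)$. As in [G, §§3–4], fix the following data:

- oriented lattices $L\subset V$ of rank $3$, with $V/L$ cyclic of order $N$;
- an element $g\in \mathrm{SL}(L)$ with $gV=V$ and with no rational eigenvalue;
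- a linear map $z:L\otimes\mathbb R\to\mathbb C$, not a complex multiple of a real form, with $z\circ g=\varepsilon z$ for some $\varepsilon\in\mathbb C$.

By a *form* we mean a nonzero linear map $a:L\otimes\mathbb Q\to\mathbb Q$, and we put $ga=a\circ g^{-1}$. A basis $(x,y)$ of $\ker a$ is oriented if $\det(x,y,v)>0$ whenever $a(v)>0$. Call $a$ *positive* if $\operatorname{Im}(z(x)/z(y))>0$ for such a basis. This is the condition $z\in U_a$ of [BCG, G].

Let $a,b$ be independent positive forms. Let $\gamma$ be the generator of $L\cap\ker a\cap\ker b$ that is a positive multiple of $\det(a,b,\cdot)$. The elliptic gamma function of [FHRZ] is

$$
\Gamma_{a,b}(w;L)=
\frac{\displaystyle\prod_{\delta\in L/\mathbb Z\gamma,\ a(\delta)>0\ge b(\delta)}\left(1-e\Big(\frac{w-z(\delta)}{z(\gamma)}\Big)\right)}
{\displaystyle\prod_{\delta\in L/\mathbb Z\gamma,\ b(\delta)>0\ge a(\delta)}\left(1-e\Big(\frac{z(\delta)-w}{z(\gamma)}\Big)\right)} .
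\tag{1}
$$

This is the definition in [BCG, (2.4)]. Regrouping its factors gives the finite product of Ruijsenaars' gamma functions used in [G]; see [FHRZ, Prop. 3.5].

A nonzero $h\in L\otimes\mathbb Q$ is *admissible* if

$$gh-h\in L\qquad\text{and}\qquad V=L+(\mathbb Qh\cap V).$$

Up to a positive scalar, there is one positive form $a$ vanishing on $h$ and $g^{-1}h$ (see §2). Put

$$\Phi(h)=\frac{\Gamma_{a,ga}(z(h);L)^N}{\Gamma_{a,ga}(z(h);V)} .$$

This is the number $\widetilde\Phi(h,\langle z\rangle,g)$ of [G].

**Theorem A.** *Suppose $\gcd(N,6)=1$. If $h,h'$ are admissible and $h\equiv h' \pmod L$, then $\Phi(h)=\Phi(h')$.*

**Theorem B.** *For any $N$ and any such $h,h'$, we have $\Phi(h)^{96}=\Phi(h')^{96}$. If $N$ is odd, then $\Phi(h)^3=\Phi(h')^3$.*

In the arithmetic setting of [BCG], $\mathfrak f,\mathfrak b,\mathfrak a$ are integral ideals of a complex cubic field, with $\mathfrak a$ of prime norm $N$. One takes $L=\mathfrak f\mathfrak b^{-1}$ and $V=\mathfrak a^{-1}L$, and $z$ is a complex embedding. The map $g$ is multiplication by a generator of the group of positive units congruent to $1$ modulo $\mathfrak f$.

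An element $h$ that is admissible in the sense of [BCG] lies in $1+L$ and has a rational multiple generating $V/L$. Then $gh-h\in\mathfrak f+L=L$, so $h$ is admissible in our sense. Since $\mathbf\Gamma_{\mathfrak a,h}(L)=\Phi(h)^{-1}$ by definition, Theorem A gives:

**Corollary.** *If $\mathrm N\mathfrak a$ is a prime not dividing $6\,\mathrm N\mathfrak f$, then $\mathbf\Gamma_{\mathfrak a,h}(L)$ does not depend on the admissible element $h$.*

### Previous work

Bergeron, Charollois and García conjectured the Corollary [BCG, §2.3].

Gray [G] proved Theorem A and the Corollary when $N$ is also prime to the discriminant of the characteristic polynomial of $g$. He expresses $\Phi(h)/\Phi(h')$ through the gamma gerbe of [FHRZ]. He shows that the smoothed gerbe cocycle is trivial in general position, using congruences for sums of triple Bernoulli polynomials. He then reaches general position by constructing a third admissible element. For arbitrary $N$, under a general position hypothesis, he shows that the ratio is a $24N^2$-th root of unity [G, Appendix A].

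Zhang [Z, §5.2] then proved the Corollary as stated, without the discriminant condition. His proof, outlined in [Z, §1.5], combines linear algebra over a finite field with a product identity deduced from work of Morain [M]. Morain's theorem rests on the modular transformation law of the multiple elliptic gamma functions and on a bound for the denominators of smoothed higher Dedekind sums.

### What is new

The main contribution is the proof, which uses no result of [G], [Z] or [M]. It needs no modular transformation law, Bernoulli polynomial, Dedekind sum or general position argument. Two observations replace them.

1. Index the smoothed gamma functions by *affine* half-spaces. Their product around a closed chain does not change when the half-spaces are translated. It is therefore a constant $c$, and scaling by $2$ and $3$ gives $c^8=c^{27}=c$. Hence $c=1$.
2. A plane containing $h$ and $h'$ always supplies a closed chain comparing $\Phi(h)$ with $\Phi(h')$.

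The removal of the discriminant condition for general lattice pairs and composite $N$, and Theorem B, also appear to be new.

Several ideas are borrowed. Fixing a constant by norm relations at $2$ and $3$ is Kato's device for theta functions [K, Prop. 1.3]; Gray also applies it to theta functions [G, Appendix A]. The constancy of triply periodic functions is a standard tool for the elliptic gamma function; see [FV] and [G, §2.2]. Deducing independence from a cocycle relation and $g$-equivariance is also Gray's strategy.

In §§2–4 we assume $\gcd(N,6)=1$.

## 2. The smoothed product

### Normalisations

The characteristic polynomial of $g$ is irreducible, so $\varepsilon$ is a simple root of it. This root is not real, since its eigenline $\mathbb Cz$ is not real. Thus $K=\mathbb Q(\varepsilon)$ is a cubic field with $K\cap\mathbb R=\mathbb Q$, and $L\otimes\mathbb Q$ is a line over $\mathbb Q[g]\cong K$. Rescaling $z$ does not change $\Phi$. We may therefore use $z$ to identify

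$$L\subset V\subset K\subset\mathbb C,\qquad g=\text{multiplication by }\varepsilon .$$

Since $K\cap\mathbb R=\mathbb Q$, every rank $2$ subgroup of $L$ is a lattice in $\mathbb C$. The group $L$ itself has rank $3$, so it is not discrete in $\mathbb C$.

Let $\nu$ span the kernel of $z:L\otimes\mathbb R\to\mathbb C$, scaled so that $\det(x,y,\nu)=\operatorname{Im}\big(z(x)\overline{z(y)}\big)$. For every form $a$, the map $z$ is injective on $\ker a\otimes\mathbb R$, so $a(\nu)\ne0$. By our scaling, $a$ is positive exactly when $a(\nu)>0$. Hence exactly one of $\pm a$ is positive. Since $\det g=1$, we have $g\nu=|\varepsilon|^{-2}\nu$, so $g$ preserves positivity.

Call a primitive vector $\gamma\in L$ *good* if $V=L+\mathbb Z\frac{\gamma}{N}$. In that case $\varepsilon\gamma$ is also good, and the natural map

$$L/\mathbb Z\gamma\longrightarrow V/\mathbb Z\tfrac{\gamma}{N}\tag{2}$$

is bijective. If $h$ is admissible and $\mathbb Qh\cap L=\mathbb Z\gamma$, then $(\mathbb Qh\cap V)/\mathbb Z\gamma\cong V/L$ has order $N$. So $\mathbb Qh\cap V=\mathbb Z\frac\gamma N$, and $\gamma$ is good.

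### The basic factor

Put

$$s(x)=\frac{(1-e(x))^N}{1-e(Nx)} .$$

This function has period $1$, and it is even because $N$ is odd. Hence $s(x)=1+O(\exp(-2\pi|\operatorname{Im}x|))$ as $\operatorname{Im}x\to\pm\infty$. Its order at $x$ is $N\,1_{\mathbb Z}(x)-1_{\frac1N\mathbb Z}(x)$. For $m\ge1$ prime to $N$, the identity $\prod_{\zeta^m=1}(1-\zeta X)=1-X^m$ gives

$$\prod_{j \bmod m}s\Big(x+\frac jm\Big)=s(mx).\tag{3}$$

### The product

A *plane* is a set $\{x\in K:a(x)=r\}$ and a *half-space* is a set $\{x\in K:a(x)>r\}$, where $a$ is a **positive** form and $r\in\mathbb Q$. Either set is *parallel to* $\gamma$ if $a(\gamma)=0$.

Let $\gamma$ be good. Let $f:K\to\mathbb Z$ be a finite integer combination of functions $1_P$ and $1_A-1_B$, where the planes $P$ and half-spaces $A,B$ are parallel to $\gamma$. Define

$$G_\gamma(f;w)=\prod_{\delta\in L/\mathbb Z\gamma}s\Big(\frac{w-\delta}{\gamma}\Big)^{f(\delta)} .$$

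**Lemma 1.**

**(a)** *The product converges absolutely to a nonzero meromorphic function of $w\in\mathbb C$. It depends only on $f|_L$, and $G_\gamma(f_1+f_2;w)=G_\gamma(f_1;w)\,G_\gamma(f_2;w)$.*

**(b)** *Its order is $(N\,1_L(w)-1)f(w)$ at $w\in V$, and $0$ elsewhere.*

**(c)** *If $\rho(x)=\varepsilon^kx+l$ with $k\in\mathbb Z$ and $l\in L$, then $G_{\varepsilon^k\gamma}(f\circ\rho^{-1};\rho(w))=G_\gamma(f;w)$.*

**(d)** *If $m\geq1$ is prime to $N$, then for any choice of representatives $t$,*

$$\prod_{t\in\frac1mL/L}G_\gamma\big(f(\cdot-t);\,w+t\big)=G_\gamma\big(f(\cdot/m);\,mw\big).$$

*Proof.* (a) Take linear coordinates $(z,u)\in\mathbb C\times\mathbb R$ on $L\otimes\mathbb R$ with $u(\nu)=1$. Each plane lies on the graph of a real affine function of $z$. By positivity, each half-space consists of the points of $K$ above such a graph. Hence $|u|\le C(1+|z|)$ on the support of $f$, for some constant $C$.

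Choose the representatives $\delta$ with $0\le\operatorname{Re}(\delta/\gamma)<1$. For $R\geq 1$, those with $f(\delta)\neq0$ and $|\operatorname{Im}(\delta/\gamma)|\le R$ lie in a ball of radius $O(R)$ in $L\otimes\mathbb R$. So there are $O(R^3)$ of them. Now $f$ is bounded and $s$ tends to $1$ exponentially. Thus on each compact set the product converges absolutely and uniformly, once finitely many factors are removed. The other claims in (a) are immediate.

(b) The function $s((w-\delta)/\gamma)$ has order $N\,1_L(w)-1$ at points $w\in\delta+\mathbb Z\frac\gamma N$, where $f(w)=f(\delta)$. It has order $0$ elsewhere. By (2), these cosets partition $V$.

(c) Reindex the product by $\delta\mapsto\rho(\delta)$.

(d) Put $\eta=\delta-t$ and group the factors using (3). The left side becomes

$$\prod_{\eta\in\frac1mL/\mathbb Z\gamma}s\Big(\frac{w-\eta}\gamma\Big)^{f(\eta)}
=\prod_{\eta\in\frac1mL/\mathbb Z\frac\gamma m}s\Big(\frac{mw-m\eta}\gamma\Big)^{f(\eta)} .$$

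This is the right side, indexed by $m\eta\in L/\mathbb Z\gamma$. ∎

Now let $h$ be admissible, with form $a$ and good vector $\gamma\in\mathbb Qh$. By (2), the products (1) for $L$ and for $V$ have the same index set, and passing from $L$ to $V$ replaces $\gamma$ by $\gamma/N$. So each factor $1-e(x)$ of (1) contributes $s(x)$ to the smoothed quotient. Since $s$ is even,

$$\Phi(h)=G_\gamma\big(1_{\{a>0\}}-1_{\{ga>0\}};\,h\big).\tag{4}$$

## 3. Closed chains

We use the same argument twice, first in rank $2$ and then in rank $3$.

**Lemma 2.** *If a plane $P$ is parallel to two good vectors $\gamma,\gamma'$, then $G_\gamma(1_P;w)=G_{\gamma'}(1_P;w)$.*

*Proof.* Call the two functions $\theta$ and $\theta'$. If $P$ misses $L$, both equal $1$. Otherwise, by Lemma 1(c), we may translate by an element of $L$ and assume $0\in P$. Then $M=P\cap L$ is a lattice in $\mathbb C$. Both functions are $M$-periodic by Lemma 1(c), and they have the same divisor by Lemma 1(b). Hence $\theta'=c\,\theta$ for some $c\in\mathbb C^\times$.

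Apply Lemma 1(d) to $f=1_P$. The factor indexed by $t$ is $1$ unless $P+t$ meets $L$, that is, unless the class of $t$ has a representative in $P\cap\frac1mL=\frac1mM$. Therefore

$$\prod_{t\in\frac1mM/M}\theta(w+t)=\theta(mw),$$

and the same holds for $\theta'$. So $c^{m^2}=c$. Taking $m=2$ and $m=3$ gives $c^3=c^8=1$, so $c=1$. ∎

**Proposition 3.** *For $i\in\mathbb Z/n\mathbb Z$, let $A_i$ be half-spaces and $\gamma_i$ good vectors, with $A_i$ and $A_{i+1}$ both parallel to $\gamma_i$. Then*

$$T(w):=\prod_{i}G_{\gamma_i}\big(1_{A_i}-1_{A_{i+1}};\,w\big)=1 .$$

*Proof.* First we show that $T$ does not change when one half-space $A_i=\{a>r\}$ is replaced by a translate $A_i'=\{a>r'\}$. The replacement multiplies $T$ by

$$G_{\gamma_i}(f;w)\big/G_{\gamma_{i-1}}(f;w),\qquad f=1_{A_i'}-1_{A_i}.$$

On $L$, the form $a$ takes only finitely many values between $r$ and $r'$. So on $L$ the function $f$ is, up to sign, a finite sum of indicator functions of planes $\{a=\text{const}\}$. These planes are parallel to both $\gamma_{i-1}$ and $\gamma_i$, so the quotient is $1$ by Lemma 2. We may therefore translate all the $A_i$ freely.

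Translate them all by $l\in L$. Lemma 1(c) gives $T(w+l)=T(w)$. A meromorphic function with a non-discrete group of periods is constant, so $T=c\in\mathbb C^\times$.

Finally, $A_i+t$ and $mA_i$ are translates of $A_i$. Applying Lemma 1(d) to each factor of $T$ therefore gives

$$\prod_{t\in\frac1mL/L}T(w+t)=T(mw).$$

So $c^{m^3}=c$. Taking $m=2$ and $m=3$ gives $c^7=c^{26}=1$, so $c=1$. ∎

## 4. Proof of Theorem A

Let $a,a'$ be the forms attached to $h,h'$, and let $\gamma\in\mathbb Qh$ and $\gamma'\in\mathbb Qh'$ be good vectors. Choose a positive form $b$ with $b(h)=b(h')=0$. This is possible because $\dim_{\mathbb Q}K=3$. Put

$$A=h+\{a>0\},\qquad A'=h+\{a'>0\},\qquad B=h+\{b>0\},$$

and let

$$\rho(x)=h+\varepsilon(x-h).$$

The map $\rho$ fixes $h$, and Lemma 1(c) applies to it because $h-\varepsilon h\in L$. We have $\rho A=h+\{ga>0\}$, and likewise for $A'$ and $B$.

Consider the closed chain

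$$A\xrightarrow{\ \gamma\ }\rho A\xrightarrow{\ \varepsilon\gamma\ }\rho B\xrightarrow{\ \varepsilon\gamma'\ }\rho A'\xrightarrow{\ \gamma'\ }A'\xrightarrow{\ \gamma'\ }B\xrightarrow{\ \gamma\ }A .$$

Each arrow is labelled by a good vector to which both of its ends are parallel. For the first and fourth arrows, this is the definition of $a$ and $a'$. For the fifth and sixth, it follows from the choice of $b$. The second and third are the images under $\rho$ of the sixth and fifth, reversed.

Write $\langle X,Y\rangle_\eta=G_\eta(1_X-1_Y;h)$. None of the six half-spaces contains $h$, so by Lemma 1(b) all the values below are finite and nonzero. Proposition 3 at $w=h$ gives

$$\langle A,\rho A\rangle_{\gamma}\;
\langle\rho A,\rho B\rangle_{\varepsilon\gamma}\;
\langle\rho B,\rho A'\rangle_{\varepsilon\gamma'}\;
\langle\rho A',A'\rangle_{\gamma'}\;
\langle A',B\rangle_{\gamma'}\;
\langle B,A\rangle_{\gamma}=1.\tag{5}$$

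Since $\rho(h)=h$, Lemma 1(c) gives

$$\langle\rho X,\rho Y\rangle_{\varepsilon\eta}=\langle X,Y\rangle_\eta=\langle Y,X\rangle_\eta^{-1}.$$

So in (5) the second factor cancels the sixth, and the third cancels the fifth.

Since $a(h)=ga(h)=0$, the first factor is $\Phi(h)$ by (4). Since $a'(h')=ga'(h')=0$, translation by $h-h'\in L$ carries $h'$, $\{a'>0\}$, $\{ga'>0\}$ to $h$, $A'$, $\rho A'$. By (4) and Lemma 1(c), the fourth factor is therefore $\Phi(h')^{-1}$. Thus (5) says that $\Phi(h)/\Phi(h')=1$. ∎

## 5. Proof of Theorem B

The hypothesis $\gcd(N,6)=1$ was used only to make $s$ even and to allow $m=2,3$. Now let $N$ be arbitrary. Put $\kappa=1$ if $N$ is odd and $\kappa=2$ if $N$ is even. Since $s(-x)=(-1)^{N-1}s(x)$, the function $s^\kappa$ is even.

Define $G_\gamma$ with $s^\kappa$ in place of $s$. Then Lemma 1 holds, with the orders in (b) multiplied by $\kappa$, and the right side of (4) equals $\Phi(h)^\kappa$. Below, $m$ ranges over the positive integers prime to $N$.

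The proof of Lemma 2 gives a constant $c$ with $c^{m^2-1}=1$ for all $m$. In particular, $c$ has finite order $d$. Every unit modulo $d$ is represented by some $m$, so every such unit has square $1$. This forces $d\mid24$. If $N$ is odd, then $m=2$ gives $d\mid 3$. Hence Lemma 2 holds for $k$-th powers, where $k=3$ for odd $N$ and $k=24$ for even $N$.

The proof of Proposition 3 now shows that $T^k$ is a constant $c_1$ with $c_1^{m^3-1}=1$ for all $m$. So $c_1$ has finite order $d_1$, and taking $m\equiv-1\pmod{d_1N}$ gives $c_1^2=1$. If $N$ is odd, then $m=2$ also gives $c_1^7=1$, so $c_1=1$.

Thus $T^3=1$ for odd $N$, and $T^{48}=1$ for even $N$. For the chain of §4, the same cancellations give $T(h)=(\Phi(h)/\Phi(h'))^\kappa$. Theorem B follows. ∎

We do not claim that the exponents in Theorem B are optimal.
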